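\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\O{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\di}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\n}{\vec n}
\newcommand{\e}{\varepsilon}
\newcommand{\sH}{\mathsf H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal regularity of the shape and of the motion of a rigid body in an incompressible perfect fluid}
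\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a rigid body with $C^1$ boundary that moves freely in an incompressible perfect fluid in $\R^3$. Let $s>5/2$ and let $k\ge1$ be an integer. We prove that all $H^s$ data give local $H^s$ solutions in which the velocity of the body is $C^k$ in time if and only if the boundary is of class $H^{\max(s+1/2,\;k-s-1/2)}$.
\end{abstract}

\section{Introduction}

This paper is about a solid that translates and rotates under the pressure of a perfect fluid. We determine how smooth the solid must be for the problem to be solvable in a given Sobolev space, and how smooth its motion then is.

Initially the solid is a bounded connected open set $\O\subset\R^3$ with $C^1$ boundary, constant density $\rho>0$ and center of mass at the origin. The fluid has density one and fills $\Omega=\R^3\setminus\overline\O$, which is assumed connected. At time $t$ the solid is $\O(t)=h(t)+Q(t)\O$, with $Q(t)\in SO(3)$, and the fluid fills $\Omega(t)=\R^3\setminus\overline{\O(t)}$. The equations are
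\begin{alignat}{2}
&\p_tu+u\cdot\nabla u+\nabla p=0,\qquad \di u=0&\qquad&\text{in }\Omega(t),\label{1.1}\\
&u\cdot\n=(h'+\omega\times(x-h))\cdot\n&&\text{on }\p\Omega(t),\label{1.2}\\
&mh''=\int_{\p\Omega(t)}p\,\n,\qquad (J\omega)'=\int_{\p\Omega(t)}(x-h)\times p\,\n,\label{1.3}\\
&(u,h,Q,h',\omega)|_{t=0}=(u_0,0,I,l_0,\omega_0).\label{1.4}
\end{alignat}
Here $\n$ is the unit normal pointing out of the fluid, $m$ and $J(t)$ are the mass and the inertia matrix, and the angular velocity $\omega$ is defined by $Q'y=\omega\times Qy$. The velocities of the solid in its own frame are denoted by $L=Q^Th'$ and $R=Q^T\omega$.

For a plane fluid, global classical solutions were constructed by Ortega, Rosier and Takahashi \cite{ORT}; see \cite{Y} for Sobolev data. In three dimensions, C.~Rosier and L.~Rosier \cite{RR} treated a ball, and Houot, San Mart\'{\i}n and Tucsnak \cite{HMT} a body in a container. Wang and Zang \cite{WZ} proved that, for a smooth body of any shape and $s>5/2$, the problem (\ref{1.1})--(\ref{1.4}) has a unique local $H^s$ solution with $L,R\in C^1$, on a time interval independent of $s$. H\"older solutions were obtained in \cite{GST,Su}. For fixed domains, fractional Sobolev spaces with smooth boundaries are treated in \cite{Li}, and $H^r$ solutions in domains of class $H^{r+2}$ in \cite{KO}.

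The motion of the solid can be much smoother than the fluid. Glass, Sueur and Takahashi \cite{GST} showed that it is analytic in time when the body and its container are analytic. Their method, which goes back to Kato \cite{K}, also applies to less regular boundaries, and spends one derivative of the boundary on each derivative in time. We know of no earlier result showing that the regularity of the boundary is needed for that of the motion. Indeed, for potential flow the motion solves Kirchhoff's ordinary differential equations and is analytic whatever the shape.

We bring both the hypothesis on the body and the conclusion on its motion in \cite{WZ} to their optimal form. The problem is solvable in $H^s$ exactly when $\p\O$ is of class $H^{s+1/2}$. If $\p\O$ is of class $H^{\sigma+1/2}$ with $\sigma\ge s$, then $L,R\in C^{s+\sigma+1}$. Thus the regularities of the fluid and of the boundary add up, and the motion has more derivatives than the boundary. This is sharp for every single body. The exponent can be guessed as follows. Ripples of frequency $N$ in the vorticity and in the wall create velocities of $L^2$ sizes $N^{-s}$ and $N^{-\sigma}$. When the first ripple is swept past the second, the body feels a force of size $N^{-s-\sigma}$ and time frequency $N$.

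To prove this, we regard each time derivative of the motion as a function of the state and study its gradient. Kato's commutator method controls the first gradients. The symmetry of second derivatives then lets us continue down to $H^{-s}$. For the converse we compute the same gradients as iterated Lie brackets of harmonic fields. They give an overdetermined system which, because the body is free to rotate, has no complex characteristics.

\section{Transformed equations and main results}

Throughout, $s>5/2$ is real. The boundary is \emph{of class $H^a$} if it is locally the graph of a function in $H^a(\R^2)$. For non-integer $\kappa$, $C^\kappa$ denotes the H\"older class. An \emph{$H^s$ datum} is a triple $(u_0,l_0,\omega_0)$ with $u_0\in H^s(\Omega)$, $\di u_0=0$ and $u_0\cdot\n=(l_0+\omega_0\times y)\cdot\n$ on $\p\Omega$. An \emph{$H^s$ solution} on $[0,T]$ is a solution with $L,R\in C^1$ for which $u$ is the restriction to $\Omega(t)$ of a field in $C([0,T];H^s(\R^3))\cap C^1([0,T];H^{s-1}(\R^3))$. Then $\nabla p$ is continuous with values in $H^{s-1}$. This is the class of \cite{WZ}.

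We fix the domain by a change of variables of the kind used in \cite{IW,WZ}, but depending only on the position of the body. Let $\chi\in C_c^\infty(\R^3)$ equal one near $\overline\O$. For $q=(q^1,q^2)$ in a small ball $\mathcal U\subset\R^3\times\R^3$ centered at $0$, let $\Theta_q$ be the time-one map of the field
\[
\curl\Big(\frac{\chi(y)}2\big(q^1\times y-|y|^2q^2\big)\Big).
\]
It preserves volume, is the identity outside the support of $\chi$, and is a rigid motion near $\overline\O$.As long as the body stays near its initial position, its position is described by a curve $q(t)\in\mathcal U$. Later times are reached by restarting in the current frame of the body. Put
\[
g=(D\Theta_q)^TD\Theta_q,\qquad \lambda_i=(D\Theta_q)^{-1}\p_{q_i}\Theta_q,\qquad \lambda=\sum_{i=1}^6\dot q_i\lambda_i,
\]
and define the relative velocity $v$ in $\Omega$ by $u\circ\Theta_q=D\Theta_q\,(v+\lambda)$. Near $\overline\O$ we have $g=I$ and $\lambda=L+R\times y$. The map $\dot q\mapsto(L,R)$ is linear, invertible and smooth in $q$. Hence $(L,R)$ and $\dot q$ have the same regularity in time.

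The field $v$ belongs to
\[
X_0=\{f\in L^2(\Omega):\ \di f=0,\ f\cdot\n=0\}.
\]
Let $\P$ be the orthogonal projection of $L^2(\Omega)$ onto $X_0$, and let $\Q=I-\P$ be the projection onto gradients. The kinetic energy
\[
\mathsf E(q,\dot q,v)=\frac12\int_\Omega g(v+\lambda)\cdot(v+\lambda)+\frac\rho2\int_\O|\lambda|^2
=\frac12\big(\A_q(\dot q,v),(\dot q,v)\big)
\]
defines a bounded coercive symmetric operator $\A_q$ on $\R^6\times X_0$. Our unknowns are $\theta=(q,\pi)$ and $z$, where $(\pi,z)=\A_q(\dot q,v)$. We write $\sH(\theta,z)$ for the energy in these variables. Then $\dot q=\p_\pi\sH$, $v=\nabla_z\sH$ and $z=\P(g(v+\lambda))$. The transformed vorticity is
\begin{equation}\label{2.1}
\xi=\curl z=\curl\big(g(v+\lambda)\big).
\end{equation}

\begin{lem}\label{ham}
In the class of $H^s$ solutions, (\ref{1.1})--(\ref{1.3}) is equivalent to
\begin{equation}\label{2.2}
\dot\theta=b(\theta,z):=(\p_\pi\sH,-\p_q\sH),\qquad \p_tz=\cE(\theta,z):=-\P(\xi\times v).
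\end{equation}
\end{lem}

\begin{proof}
The field $g(v+\lambda)$ is the pull-back of $u$ as a one-form. The pull-back of $\p_tu+\curl u\times u$ is
\[
\p_t\big(g(v+\lambda)\big)+\xi\times v-\nabla\big(\lambda\cdot g(v+\lambda)\big).
\]
So (\ref{1.1}) holds for some $p$ if and only if $\p_tz=\cE$.

Extend $u$ into $\O(t)$ by the rigid velocity, let $\tilde\rho$ be the density on $\R^3$, and put $\psi_i=\p_{q_i}\Theta_q\circ\Theta_q^{-1}$. Then $\pi_i=\int\tilde\rho\,u\cdot\psi_i$. On $\O(t)$ the $\psi_i$ form a basis of the rigid fields. Hence, given (\ref{1.1}), the laws (\ref{1.3}) say that
\[
\int\tilde\rho\,(\p_tu+u\cdot\nabla u)\cdot\psi_i=0,\qquad 1\le i\le6,
\]
the derivatives being taken separately in the fluid and in the solid. Moreover $(\p_t\psi_i+u\cdot\nabla\psi_i)\circ\Theta_q$ is the $q_i$-derivative, at fixed $(\dot q,v)$, of $u\circ\Theta_q=\dot q\cdot\p_q\Theta_q+D\Theta_q\,v$, where $v=0$ in $\O$. Thus (\ref{1.3}) is equivalent to $\dot\pi=\p_q\mathsf E=-\p_q\sH$.
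\end{proof}

This is a form of the known least action principle for the system, see \cite{GS}. We can now state the results.

\begin{thm}\label{T1}
Let $\sigma\ge s>5/2$ and let $\p\O$ be of class $H^{\sigma+1/2}$. Every $H^s$ datum has a unique maximal $H^s$ solution, the pressure being unique up to a function of time. Its lifespan $T^*$ satisfies
\[
T^*\ge c\,\big(\|u_0\|_{H^s}+|l_0|+|\omega_0|\big)^{-1},\qquad c=c(\O,\rho,s)>0,
\]
and does not change if $s$ is replaced by any $s'\in(5/2,s]$. For $T<T^*$, the solution on $[0,T]$ depends continuously on the datum, the fluid velocity being measured in $C([0,T];H^s(\Omega))$ in the frame of the body. Moreover
\[
L,R\in C^{s+\sigma+1}([0,T];\R^3).
\]
\end{thm}

\begin{thm}\label{T2}
Let $\p\O$ be of class $C^1$ and let $s>5/2$.
\begin{itemize}
\item[(1)] Suppose that every divergence free $u_0\in C_c^\infty(\Omega)$, with $l_0=\omega_0=0$, has an $H^s$ solution on some time interval. Then $\p\O$ is of class $H^{s+1/2}$.
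\item[(2)] Let $\kappa>2s+1$. Suppose that every $H^s$ datum has an $H^s$ solution with $L,R\in C^\kappa$ on some time interval. Then $\p\O$ is of class $H^a$ for every $a<\kappa-s-1/2$. If $\kappa$ is an integer, it is of class $H^{\kappa-s-1/2}$.
\end{itemize}
\end{thm}

The two theorems together give the following characterization.

\begin{cor}
Let $\p\O$ be of class $C^1$, let $s>5/2$, and let $k\ge1$ be an integer. Every $H^s$ datum has a local $H^s$ solution with $L,R\in C^k$ if and only if $\p\O$ is of class
\[
H^{\max(s+1/2,\;k-s-1/2)}.
\]
In particular, all motions are $C^\infty$ if and only if the body is $C^\infty$.
\end{cor}

\begin{rem}
For $s=3$ the exact condition for solvability is $\p\O\in H^{7/2}$, which allows surfaces that are not $C^3$. Such a body already has $L,R\in C^7$. All its motions have $L,R\in C^8$ exactly when $\p\O\in H^{9/2}$.
\end{rem}

\begin{rem}
For non-integer $\kappa$ we determine the critical exponent of the boundary, but not the endpoint space. We do not treat boundaries that are merely Lipschitz, nor the converse of the analyticity theorem of \cite{GST}.
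\end{rem}

The rest of the paper is arranged as follows. Section 3 contains elliptic and transport estimates. Solutions are constructed in Section 4. The regularity of the motion is proved in Sections 5 and 6. The two parts of Theorem \ref{T2} are proved in Sections 7 and 8.

\section{Preliminaries}

We write $(\cdot,\cdot)$ for the $L^2$ product and the dualities extending it, $(Df)_{ij}=\p_jf_i$, and
\[
[f,f']=\ad_ff'=f\cdot\nabla f'-f'\cdot\nabla f.
\]
We fix $0<\delta<\min(1,s-5/2)$, so that $H^{s-1}\subset C^\delta$. The letter $E$ stands for Stein's extension operator from $\Omega$ to $\R^3$.

Two standard facts are used freely. If $a>3/2$, then $H^a$ multiplies $H^r$ for $0\le r\le a$. If $a>5/2$, composition with a diffeomorphism of class $H^a$ preserves $H^r$ locally for $0\le r\le a$, see \cite{IKT}.

The next lemma is known for integer exponents \cite{CS}. We include a proof for real ones.

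\begin{lem}\label{divcurl}
Let $\p\Omega$ be of class $H^{\sigma+1/2}$, $\sigma>5/2$, and let $1\le r\le\sigma$. If $f\in L^2(\Omega)$ and the right side below is finite, then $f\in H^r(\Omega)$ and
\[
\|f\|_{H^r}\le C\big(\|f\|_{L^2}+\|\di f\|_{H^{r-1}}+\|\curl(gf)\|_{H^{r-1}}+\|f\cdot\n\|_{H^{r-1/2}(\p\Omega)}\big).
\]
The regularity statement also holds locally. The projection $\P$ is bounded on $H^r(\Omega)$ for $0\le r\le\sigma$.
\end{lem}

\begin{proof}
Away from $\p\Omega$ the system is elliptic with smooth coefficients, which are constant near infinity. Using cut-offs and gaining at most one derivative at a time, we may therefore assume that $f$ is supported in a small ball centered on $\p\Omega$, where $g=I$.

Extend the graph function from $H^{\sigma+1/2}(\R^2)$ to $H^{\sigma+1}(\R^3)$. This gives a flattening map $\Psi$ of class $H^{\sigma+1}$, and we may take $D\Psi(0)=I$. Put
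\[
\alpha=(D\Psi)^Tf\circ\Psi,\qquad B=(\det D\Psi)\big((D\Psi)^TD\Psi\big)^{-1}.
\]
In the half-space, $\curl\alpha$ and $\di(B\alpha)$ belong to $H^{r-1}$, and the normal trace of $B\alpha$ belongs to $H^{r-1/2}$. Let $\P_+,\Q_+$ be the Helmholtz projections of the half-space, which are bounded on every $H^r$. The constant coefficient theory gives $\P_+\alpha,\ \Q_+(B\alpha)\in H^r$. Adding these,
\[
\alpha+\Q_+\big((B-I)\alpha\big)\in H^r.
\]
After a dilation and a cut-off, $B-I$ is as small as we wish in $H^\sigma$. The operator on the left is then invertible on both $L^2$ and $H^r$ by the same Neumann series. So $\alpha\in H^r$, and the estimate follows from the closed graph theorem. Applying it to $\Q f$ with $g=I$, and interpolating with $L^2$, gives the last assertion.
\end{proof}

Suppose that $\p\Omega$ is of class $H^{s+1/2}$. Put $X_r=X_0\cap H^r(\Omega)$ and $X_{-r}=(X_r)'$ for $0\le r\le s$. Since $X_r=\P H^r(\Omega)$, these spaces form a Hilbert interpolation scale. By (\ref{2.1}) and Lemma \ref{divcurl}, $\A_q$ is an automorphism of $\R^6\times X_r$ for $0\le r\le s$, and it depends smoothly on $q$. Hence $v$ is a smooth map from the phase space
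\[
\cZ=\mathcal U\times\R^6\times X_s
\]
to $X_s$, and $\cE$ is a smooth map from $\cZ$ to $X_{s-1}$.

For $f,v,\varphi\in X_s$, the bracket $[v,\varphi]=-\curl(v\times\varphi)$ is divergence free and tangent to $\p\Omega$. As $v\times\varphi$ is normal to $\p\Omega$, integration by parts gives
\begin{equation}\label{3.1}
-(\curl f\times v,\varphi)=(f,[v,\varphi]).
\end{equation}

\begin{lem}\label{tangent}
Let $\p\Omega$ be $C^1$, $y_0\in\p\Omega$ and $a>5/2$. Suppose that two fields of class $H^a$ in $\Omega$ near $y_0$ are tangent to $\p\Omega$ and independent at $y_0$. Then $\p\Omega$ is of class $H^{a+1/2}$ near $y_0$.
\end{lem}

\begin{proof}
The cross product of the fields is a nonzero normal field. So the graph function $\gamma$ satisfies $\nabla\gamma(y')=G(y',\gamma(y'))$ locally, with $G\in H^a(\R^3)$. Since $\nabla G$ is H\"older continuous, $\gamma\in H^{\tau+1/2}$ locally for some $\tau>3/2$. For any such $\tau$ there is a flattening map of class $H^{\tau+1}$. Composing $G$ with it and taking the trace, we may replace $\tau$ by $\min(a,\tau+1)$. Finitely many steps lead to $\tau=a$.
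\end{proof}

Finally, let $w\in L^\infty(0,T;H^s(\R^3))$ and $0\le r\le s$. By \cite[Theorems 3.14 and 3.19]{BCD}, the equation $\p_tf+w\cdot\nabla f=F$ is well posed in $C([0,T];H^r(\R^3))$, with
\begin{equation}\label{3.2}
\|f(t)\|_{H^r}\le \exp\Big(C\int_0^t\|w\|_{H^s}\Big)\Big(\|f(0)\|_{H^r}+\int_0^t\|F\|_{H^r}\Big).
\end{equation}
If $F=f\cdot\nabla w$, the Kato--Ponce inequalities \cite{KP} also give
\begin{equation}\label{3.3}
\frac{d}{dt}\|f\|_{H^{s-1}}\le C\big(\|\nabla w\|_{L^\infty}\|f\|_{H^{s-1}}+\|f\|_{L^\infty}\|w\|_{H^s}\big).
\end{equation}

\section{Construction of solutions, uniqueness and continuity}

In this section $\p\Omega$ is of class $H^{s+1/2}$. We prove all of Theorem \ref{T1} except its last assertion.

Let $(\theta_0,z_0)\in\cZ$ and $M=|\pi_0|+\|z_0\|_{H^s}$. Consider curves $(\bar\theta,\bar z)\in C([0,T];\R^{12}\times X_0)$ such that $\bar q$ stays in a fixed compact neighborhood of $q_0$ in $\mathcal U$ and $|\bar\pi|+\|\bar z\|_{H^s}\le C_1M$. They form a complete metric space. Given such a curve, put $\bar v=v(\bar\theta,\bar z)$ and solve
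\begin{equation}\label{4.1}
\p_t\xi+E\bar v\cdot\nabla\xi=\xi\cdot\nabla E\bar v\quad\text{in }\R^3,\qquad \xi(0)=E\curl z_0.
\end{equation}
The flow of $E\bar v$ leaves $\Omega$ invariant and preserves volume there. So $\di\xi=0$ and $\p_t\xi=-\curl(\xi\times\bar v)$ in $\Omega$. Define
\[
z=z_0-\int_0^t\P(\xi\times\bar v),\qquad \theta=\theta_0+\int_0^tb(\bar\theta,\bar z).
\]
Then $\curl z=\xi$ in $\Omega$, and $z\in C([0,T];X_s)$ by Lemma \ref{divcurl}.

Now $\p_\pi\sH$ is linear and $\p_q\sH$ is quadratic in $(\pi,z)$. Hence (\ref{3.2}) shows that $(\theta,z)$ lies in the same space if $C_1$ is large and $T=c/M$ with $c$ small. For two given curves, (\ref{3.1}) with $f=\varphi=z^1-z^2$ yields
\begin{equation}\label{4.2}
\frac{d}{dt}\|z^1-z^2\|_{L^2}\le\|\nabla\bar v^1\|_{L^\infty}\|z^1-z^2\|_{L^2}+\|\xi^2\|_{L^\infty}\|\bar v^1-\bar v^2\|_{L^2}.
\end{equation}
The maps $b$ and $v$ are Lipschitz for the $L^2$ norm on these bounded sets. After decreasing $c$, we therefore have a contraction for the norm $\sup_t(M|q|+|\pi|+\|z\|_{L^2})$. Its fixed point solves (\ref{2.2}), with $z\in C([0,T];X_s)\cap C^1([0,T];X_{s-1})$.

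Applied to two solutions, (\ref{4.2}) gives uniqueness and Lipschitz dependence in $L^2$. A solution continues as long as $|\pi|+\|z\|_{H^s}$ is bounded. If this holds with $s'\in(5/2,s]$ in place of $s$, then $\nabla Ev$ and the solution of (\ref{4.1}) stay bounded on $\R^3$. By (\ref{3.3}) and Lemma \ref{divcurl}, $\|z\|_{H^s}$ stays bounded too. So the lifespan does not depend on $s$.

For continuous dependence we use a splitting due to Kato. Let the data converge in $\cZ$. On a common interval the solutions $(\theta^n,z^n)$ are bounded in $\cZ$ and converge in $L^2$. Extend the vorticities to $\R^3$ by solving
\[
\p_t\xi^n+Ev^n\cdot\nabla\xi^n=F^n:=E(\curl z^n\cdot\nabla v^n),\qquad \xi^n(0)=E\curl z^n_0,
\]
and define $\xi$ and $F$ in the same way for the limit. Let $\hat\xi^n$ be transported by $Ev^n$, with source $F$ and datum $\xi(0)$.

If the source and the datum were in $H^s$, then $\hat\xi^n$ would be bounded in $H^s$ and converge in $L^2$, hence in $H^{s-1}$. By density and (\ref{3.2}), $\hat\xi^n\to\xi$ in $C([0,T];H^{s-1})$ in general. Next, (\ref{3.2}) applied to $\xi^n-\hat\xi^n$ and Lemma \ref{divcurl} give
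\[
\|z^n(t)-z(t)\|_{H^s}\le o(1)+C\int_0^t\|z^n-z\|_{H^s}.
\]
Gronwall's inequality gives convergence in $H^s$. Any compact subinterval of $[0,T^*)$ is covered by finitely many such steps.

\section{Time derivatives and negative norms}

For a smooth real function $P$ on $\cZ$, put $c=\p_\theta P$ and define $\varphi=\nabla_zP\in X_{-s}$ by $d_zP[f]=(\varphi,f)$. Let $S=(d_zv)\P$. This operator depends only on $q$, is symmetric on $L^2$, and is bounded on $H^r$ for $0\le r\le s$. The twelve components of $\nabla_zb$ are, up to sign and order, those of $\p_\theta v$.

The following lemma shows that a time derivative costs one derivative of the gradient, even in negative norms.

\begin{lem}\label{negative}
Suppose that $\varphi\in C^\infty(\cZ;X_r)$ with $1-s\le r\le s$. Then along every solution $\frac d{dt}P=P'$, where
\[
P'=c\cdot b+(\varphi,\cE)\in C^\infty(\cZ),\qquad \varphi':=\nabla_zP'\in C^\infty(\cZ;X_{r-1}).
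\]
If $r=s$ and $c'=\p_\theta P'$, then along every solution
\begin{align}
\varphi'&=\p_t\varphi+[v,\varphi]+S(\xi\times\varphi)+c\cdot\nabla_zb,\label{5.1}\\
c'&=\dot c+c\cdot\p_\theta b+(\xi\times\varphi,\p_\theta v).\label{5.2}
\end{align}
\end{lem}

\begin{proof}
The solution is continuous in $X_s$ and $C^1$ in $X_{s-1}$, and $\varphi$ is continuous with values in $X_{1-s}$. So the chain rule applies and gives $P'$.

The Hessian $d_z\varphi$ maps $X_s$ to $X_r$. It is symmetric, so it also maps $X_{-r}$ to $X_{-s}$. As $-r\le s-1$, interpolation shows that
\[
d_z\varphi:X_{s-1}\to X_{r-1}.
\]
Its norm there is bounded by its norm from $X_s$ to $X_r$. The same bound holds for all symmetric operators, so the dependence on $(\theta,z)$ remains smooth.

By (\ref{3.1}), the transpose of $d_z\cE$ is given on $X_s$ by
\[
(d_z\cE)^*\varphi=[v,\varphi]+S(\xi\times\varphi).
\]
Thus both $d_z\cE$ and its transpose map $X_s$ to $X_{s-1}$. By duality and interpolation, $(d_z\cE)^*$ maps $X_r$ to $X_{r-1}$, smoothly in $(\theta,z)$.

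Differentiating $P'$ and using the symmetry of second derivatives, we obtain
\[
\varphi'=b\cdot\p_\theta\varphi+(d_z\varphi)\cE+(d_z\cE)^*\varphi+c\cdot\nabla_zb.
\]
Each term is smooth with values in $X_{r-1}$. The first two add up to $\p_t\varphi$, which gives (\ref{5.1}). Differentiating in $\theta$ instead gives (\ref{5.2}).
\end{proof}

Let $P_0=\p_{\pi_i}\sH=\dot q_i$, for any $1\le i\le6$. Whenever the lemma applies, put
\[
P_{j+1}=P_j',\qquad \varphi_j=\nabla_zP_j,\qquad c_j=\p_\theta P_j.
\]
So $P_j$ is the $j$-th time derivative of $\dot q_i$. The field $\varphi_0=\p_{\pi_i}v$ depends only on $q$ and lies in $X_s$. Lemma \ref{negative} alone therefore gives $\lfloor2s\rfloor$ derivatives. The others come from the next section.

\section{Estimates of material derivatives}

Let $\p\Omega$ be of class $H^{\sigma+1/2}$, $\sigma\ge s$. Put
\[
\nu=\lceil\sigma-s\rceil,\qquad r=\sigma-\nu\in(s-1,s].
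\]
We adapt the commutator method of \cite{K,GST} to show that $\varphi_{\nu+1}$ takes values in $X_r$.

Write $\cF^a=C^\infty(\cZ;H^a(\Omega))$ and $D_t=\p_t+v\cdot\nabla$. For $f,f'\in\cF^0$, the equality $D_tf=f'$ means that it holds along every solution. Equivalently, if $Y$ is the flow of $v$, then $f\circ Y$ is $C^1$ in time with values in $L^2$, with derivative $f'\circ Y$. Every point of $\cZ$ lies on a solution, so identities obtained along solutions hold on $\cZ$. We use the following classes.
\begin{itemize}
\item $\cS_n$ consists of the smooth real functions on $\cZ$ whose first $n$ time derivatives along solutions exist and are given by smooth functions on $\cZ$.
\item $\cM_n$ consists of the $f$ with $D_t^if\in\cF^0$ for $i\le n$.
\item $\cK_n$ consists of the $f$ with $D_t^if\in\cF^s$ for $i<n$ and $D_t^nf\in\cF^r$.
\item $\cK_n'$ is defined like $\cK_n$, with $s-1$ and $r-1$ in place of $s$ and $r$.
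\end{itemize}

\begin{lem}\label{kato}
Let $0\le n\le\nu$. Suppose that $\theta\in\cS_n$ and that $D_t^iv\in\cF^s$ for $i<n$.
\begin{itemize}
\item[(1)] The operators $\P$, $\A_q^{-1}$, and the $q$-derivatives of $\A_q^{-1}$ preserve the class $\cM_n$, with $\cS_n$ used for the components in $\R^6$.
\item[(2)] Let $s-1<a\le\min(s,\sigma-n)$, and let $f\in\cM_n$ take values in $X_0$. Suppose that $D_t^i\curl(gf)$ is in $\cF^{s-1}$ for $i<n$ and in $\cF^{a-1}$ for $i=n$. Then $D_t^if\in\cF^s$ for $i<n$ and $D_t^nf\in\cF^a$.
\end{itemize}
\end{lem}

\begin{proof}
We shall use the identity
\begin{equation}\label{6.1}
D_t\nabla f=\nabla D_tf-(Dv)^T\nabla f.
\end{equation}
It shows that the first $n-1$ material derivatives of $Dv$ are in $\cF^{s-1}$, so they are bounded multipliers of $L^2$. By the chain rule, $g-I$, $\lambda_i$ and all their derivatives in $(q,y)$ have $n$ material derivatives in $\cF^s$.

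(1) Composition with $Y$ is an isometry of $L^2$. It turns $\Q$ into the orthogonal projection onto $(DY)^{-T}\Q L^2$, which is $C^1$ in time in operator norm. Differentiating this projection gives
\begin{equation}\label{6.2}
D_t\P f=\P D_tf+\P\big((Dv)^T\Q f\big)+\Q\big(Dv\,\P f\big).
\end{equation}
By induction, $\P$ has $n$ material derivatives, each given by a smooth map from $\cZ$ to the bounded operators on $L^2$. Extend $\A_q$ by the identity on $\Q L^2$. This invertible operator and its $q$-derivatives are built from $\P$, $g$, $\lambda_i$ and their derivatives, so they have the same property. The rule for differentiating an inverse finishes the proof.

(2) We use induction on the order of the derivative. The case $n=0$ is Lemma \ref{divcurl}. Since $s\le\sigma-i$ for $i<n$, we may assume $D_t^if\in\cF^s$ for $i<n$. By (\ref{6.1}), the expressions
\[
\di D_t^nf,\qquad \curl(gD_t^nf)-D_t^n\curl(gf)
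\]
are sums of products of $D_t^if$, $D_t^iv$ ($i<n$), $D_t^ig$ ($i\le n$) and their first spatial derivatives. So they belong to $\cF^{s-1}$.

Let $\mathsf n\in H^\sigma(\R^3)$ extend $\n$. The chain rule expresses $D_t^i\mathsf n$ through the derivatives of $\mathsf n$ of order at most $i$ and the $D_t^jv$ with $j<i$. Hence $D_t^i\mathsf n\in\cF^{\min(s,\sigma-i)}$ for $i\le n$. Differentiating $f\cdot\mathsf n=0$ along the boundary gives
\[
D_t^nf\cdot\n=-\sum_{i<n}\binom ni D_t^if\cdot D_t^{n-i}\mathsf n\quad\text{on }\p\Omega,
\]
and the right side is the trace of an element of $\cF^a$. The last differentiation is legitimate because $D_t^{n-1}f$ and its divergence are $C^1$ in time with values in $L^2$, so that $\p_t$ commutes with the normal trace.

Lemma \ref{divcurl} now gives $D_t^nf\in H^a$. The operator $f\mapsto(f,\di f,\curl(gf),f\cdot\n)$ of that lemma is bounded below between Hilbert spaces, so it has a left inverse that is smooth in $q$. Therefore $D_t^nf\in\cF^a$.
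\end{proof}

\begin{lem}\label{basic}
We have $v,\p_\theta v\in\cK_\nu$, and $D_t^i\xi\in\cF^{s-1}$ for $i\le\nu$. All $\theta$-derivatives of $v$ are in $\cM_\nu$, and all $\theta$-derivatives of $\sH$ are in $\cS_\nu$.
\end{lem}

\begin{proof}
From (\ref{2.2}), and since $[v,z]$ is divergence free and tangent,
\[
D_t\xi=Dv\,\xi,\qquad D_tz=\Q(Dv\,z)-\P\big((Dv)^Tz\big).
\]
Assume the hypotheses of Lemma \ref{kato} for some $n\le\nu$; they are empty for $n=0$. Repeated differentiation of these equations gives $D_t^i\xi\in\cF^{s-1}$ for $i\le n$, and $z\in\cM_n$.

By Lemma \ref{kato}(1), $v$ and its $\theta$-derivatives are in $\cM_n$, and the $\theta$-derivatives of $\sH$ are in $\cS_n$. In particular $\theta\in\cS_{n+1}$. By (\ref{2.1}) and Lemma \ref{kato}(2), $D_t^nv\in\cF^{\min(s,\sigma-n)}$. This closes the induction up to $n=\nu$.

Finally, differentiating (\ref{2.1}) in $\theta$ gives
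\begin{equation}\label{6.3}
\curl(g\,\p_\theta v)=-\curl\big((\p_\theta g)v+\p_\theta(g\lambda)\big)\in\cK_\nu'.
\end{equation}
So $\p_\theta v\in\cK_\nu$ by Lemma \ref{kato}(2).
\end{proof}

\begin{prop}\label{gradients}
For $1\le j\le\nu+1$ we have $\varphi_j\in\cK_{\nu+1-j}$ and $c_j\in\cS_{\nu+1-j}$.
\end{prop}

\begin{proof}
We multiply (\ref{5.1}) by $g$ and take the curl. By (\ref{2.1}),
\[
\curl\big(gS(\xi\times\varphi_j)\big)=\varphi_j\cdot\nabla\xi-\xi\cdot\nabla\varphi_j-\sum_i(\xi\times\varphi_j,\p_{\pi_i}v)\curl(g\lambda_i).
\]
The second derivatives in $\curl(g[v,\varphi_j])$ are those of $v\cdot\nabla\curl(g\varphi_j)-\varphi_j\cdot\nabla\xi$. The two terms containing $\nabla\xi$ cancel, and
\begin{equation}\label{6.4}
\curl(g\varphi_{j+1})=D_t\curl(g\varphi_j)+\mathcal B_j.
\end{equation}
Here $\mathcal B_j$ is a sum of three kinds of terms:
\begin{itemize}
\item terms bilinear in $(\varphi_j,\nabla\varphi_j)$ and $(\dot q,v,\nabla v)$, with coefficients smooth in $(q,y)$;
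\item the terms $(\xi\times\varphi_j,\p_{\pi_i}v)\curl(g\lambda_i)$;
\item products of components of $c_j$ and of $\curl(g\,\p_\theta v)$.
\end{itemize}
The class $\cK_n'$ is closed under products for $1\le n\le\nu$, because $H^{s-1}$ multiplies $H^{r-1}$. So is $\cK_0'$ when $\nu=0$, since then $r=s$.

The first step loses nothing. By Lemma \ref{basic}, $\varphi_0\in\cK_\nu$, $c_0\in\cS_\nu$ and $\p_t\varphi_0=\dot q\cdot\p_q\varphi_0\in\cM_\nu$. Also $[v,\varphi_0]\in\cK'_\nu\subset\cM_\nu$. Hence $\varphi_1\in\cM_\nu$ and $\mathcal B_0\in\cK'_\nu$.

Since $\p_\pi g=0$, (\ref{6.3}) shows that $\curl(g\varphi_0)$ is a smooth function of $(q,y)$, compactly supported in $\R^3$. Its material derivative is linear in $(\dot q,v)$ and so belongs to $\cK'_\nu$. By (\ref{6.4}) and Lemma \ref{kato}(2), $\varphi_1\in\cK_\nu$. Differentiating $P_1=c_0\cdot b+(\xi,\varphi_0\times v)$ in $\theta$ and using Lemma \ref{basic} gives $c_1\in\cS_\nu$.

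Now suppose $\varphi_j\in\cK_{n+1}$ and $c_j\in\cS_{n+1}$, with $0\le n<\nu$. Then $\varphi_j\in\cF^s$, so (\ref{5.1}) and (\ref{5.2}) apply. As $\p_t\varphi_j+[v,\varphi_j]=D_t\varphi_j-Dv\,\varphi_j$, they give $\varphi_{j+1}\in\cM_n$ and $c_{j+1}\in\cS_n$. Both terms on the right of (\ref{6.4}) are in $\cK_n'$. Hence $\varphi_{j+1}\in\cK_n$ by Lemma \ref{kato}(2).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
Write $s+\sigma+1=k+\beta$, with $k$ an integer and $0\le\beta<1$. By Proposition \ref{gradients}, $\varphi_{\nu+1}\in C^\infty(\cZ;X_{\sigma-\nu})$. Repeated use of Lemma \ref{negative} gives
\[
\varphi_j\in C^\infty(\cZ;X_{\sigma+1-j}),\qquad \nu+1\le j\le k.
\]
The lemma applies at each step because $\sigma+1-(k-1)\ge1-s$. So $\dot q\in C^k$.

Finally $\varphi_k$ is continuous with values in $X_{\beta-s}$, while $z\in C^\beta([0,T];X_{s-\beta})$ by interpolation. The mean value theorem on the segments joining two points of the trajectory shows that $P_k$ is $C^\beta$ in time.
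\end{proof}

\section{Necessity of the condition for solvability}

In this section $\p\Omega$ is only $C^1$. Put $\nabla\Phi_i=\Q\lambda_i|_{q=0}$. These are the Kirchhoff potential flows: $\Phi_i$ is harmonic and $\p_{\n}\Phi_i=\lambda_i\cdot\n$.

Fix a ball $B_*\subset\Omega$ disjoint from the support of $\chi$. Consider the linear span of the fields $u_0\cdot\nabla u_0$, with $u_0\in C_c^\infty(B_*)$ divergence free. Let $\mathcal R$ be the subspace of its elements that are orthogonal to all the $\nabla\Phi_i$.

\begin{lem}\label{runge}
For each $y_0\in\p\Omega$ there is a two-dimensional subspace $\mathcal R_0\subset\mathcal R$ with the following property. If $f\in\mathcal R_0\setminus\{0\}$ and $\P f$ is $C^\delta$ up to the boundary near $y_0$, then $\P f(y_0)\ne0$.
\end{lem}

\begin{proof}
Let $B_r=B(y_0,r)$. Let $\mathcal N_r$ be the space of harmonic functions in $H^1(\Omega\cap B_r)$ with zero Neumann data on $\p\Omega\cap B_r$. For $f\in\mathcal R$ and $r$ small, $\P f$ is the gradient of an element of $\mathcal N_r$. Put
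\[
e_\phi(r)^2=r^{-3}\int_{\Omega\cap B_r}|\nabla\phi|^2,\qquad \beta=\delta/2.
\]

\emph{Step 1. A three-ball inequality.} For all small $r$ and all $\phi\in\mathcal N_r$,
\begin{equation}\label{7.1}
e_\phi(r/2)\ge2^{-\beta}e_\phi(r)\quad\Longrightarrow\quad e_\phi(r/4)\ge2^{-\beta}e_\phi(r/2).
\end{equation}
Otherwise, take counterexamples with $r\to0$, rescale them to $r=1$, and normalize $e_\phi(1/2)=1$. After flattening, the coefficients of the equation tend uniformly to the identity, because $\p\Omega$ is $C^1$. By Caccioppoli's inequality, a subsequence of the gradients converges strongly in $L^2$ on smaller half-balls.

The limit extends by reflection to a harmonic function with $e(1)\le2^\beta$, $e(1/2)=1$ and $e(1/4)\le2^{-\beta}$. Its expansion in spherical harmonics gives $e(r)^2=\sum_{j\ge0}a_jr^{2j}$ with $a_j\ge0$. Since $\beta$ is not an integer,
\[
2\ge4^{-\beta}e(1)^2+4^\beta e(1/4)^2=\sum_ja_j4^{-j}\big(4^{j-\beta}+4^{\beta-j}\big)>2,
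\]
which is absurd.

\emph{Step 2. Runge approximation.} We claim that, for small $r$, the gradient of any $\phi\in\mathcal N_{2r}$ is a limit in $L^2(\Omega\cap B_r)$ of fields $\P f$ with $f\in\mathcal R$.

Let $a\in L^2(\Omega\cap B_r)$, extended by zero, be orthogonal to all these fields. Then there is a linear combination $\Phi$ of the $\Phi_i$ such that $G=\P a-\nabla\Phi$ is orthogonal to every $u_0\cdot\nabla u_0$. That is, $\int u_0\otimes u_0:DG=0$. On the connected set $\Omega\setminus\overline{B_r}$, $G$ is the gradient of a harmonic function, so $DG$ is symmetric and trace free.

Take $u_0=\tau\times\nabla\chi_1$, where $\tau$ is a unit vector and $\chi_1$ is radial and concentrates at a point of $B_*$. Then $\int u_0\otimes u_0$ is a positive multiple of $I-\tau\otimes\tau$. It follows that $DG=0$ in $B_*$. By analyticity and square integrability, $G=0$ on $\Omega\setminus\overline{B_r}$.

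Consequently the rigid field with normal component $\p_{\n}\Phi$ is tangent to $\p\Omega\setminus\overline{B_r}$. Rigid fields form a finite-dimensional space, so for small $r$ this forces it to be tangent to all of $\p\Omega$. Hence $\nabla\Phi=0$. We can thus write $a=\P a+\nabla\psi$, with $\P a$ and $\psi$ vanishing outside $\overline{B_r}$. Both terms are orthogonal to $\nabla\phi$, the first because $\P a\in X_0$ and the second because $\phi\in\mathcal N_{2r}$. The claim follows.

\emph{Step 3. Conclusion.} For a unit vector $\tau$ tangent at $y_0$, let $\phi_\tau\in\mathcal N_{2r}$ equal $\tau\cdot y$ on $\Omega\cap\p B_{2r}$. Testing with $\phi_\tau-\tau\cdot y$ and using the trace inequality gives
\[
e_{\phi_\tau-\tau\cdot y}(2r)\le C\sup_{\p\Omega\cap B_{2r}}|\tau\cdot\n|\longrightarrow0\qquad(r\to0).
\]
Fix $r$ small, and apply Step 2 to two orthogonal vectors $\tau$. We get a two-dimensional space $\mathcal R_0$ such that, for its nonzero elements, $\nabla\phi=\P f$ satisfies $e_\phi(r/2)\ge2^{-\beta}e_\phi(r)>0$.

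By (\ref{7.1}), $e_\phi(2^{-j}r)\ge2^{-j\beta}e_\phi(r)$ for all $j$. If $\P f$ were $C^\delta$ and vanished at $y_0$, we would have $e_\phi(2^{-j}r)\le C2^{-j\delta}$. This is impossible since $\beta<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Consider a solution with $u_0\in C_c^\infty(B_*)$ and the body initially at rest. At $t=0$ we have $\dot q=0$ and $\p_q\mathsf E=0$. So (\ref{2.2}) gives
\[
\A_0(\ddot q,\p_tv)=\big(0,-\P(u_0\cdot\nabla u_0)\big)\qquad\text{at }t=0.
\]
For $f\in\mathcal R$ we have $(\P f,\lambda_i)=-(f,\nabla\Phi_i)=0$, and so $\A_0(0,\P f)=(0,\P f)$. Therefore $\P f$ is a linear combination of the fields $\p_tv(0)$ of such solutions. In particular it belongs to $H^{s-1}\subset C^\delta$.

Let $y_0\in\p\Omega$. By Lemma \ref{runge}, the vectors $\p_tv(0,y_0)$ span the tangent plane. Since $v(0,y_0)=0$, there are two solutions whose values $v(t,y_0)$ are independent for small $t>0$. The two fields $v(t)$ are tangent and belong to $H^s(\Omega)$. Lemma \ref{tangent} concludes the proof.
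\end{proof}

\section{Necessity of the condition for the smoothness of the motion}

We prove Theorem \ref{T2}(2). By part (1), $\p\Omega$ is of class $H^{s+1/2}$, so Section 4 applies. Let $d(y)$ be the distance from $y$ to $\p\Omega$, and put $k=\lceil\kappa\rceil>6$. We work with the space of data
\[
\mathcal D=\R^6\times\P C_c^\infty(\Omega),
\]
normed by $|\pi|+\|z\|_{H^s}$. Their vorticity vanishes near the body. For data of norm at most one, with $q(0)=0$, the solutions exist on a common interval $[0,T]$. For a parameter $0<\e<1$, we write $A\lesssim B$ if $A\le C_\eta\e^{-\eta}B$ for every $\eta>0$.

\begin{lem}\label{interior}
For a datum in $\mathcal D$ of norm at most one, the solution is smooth in $[0,T]\times\Omega$ and has the form $z=\P f$, with $f$ smooth and compactly supported in $[0,T]\times\Omega$. If the initial vorticity is supported in $\{d\ge\e\}$ and $\|\xi(0)\|_{H^m}\le C_m\e^{-m}$ for all $m$, then $|\p_t^j\dot q|\lesssim\e^{-j}$ for all $j$.
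\end{lem}

\begin{proof}
Start the iteration of Section 4 from the constant curve. The flows of the iterates are uniformly bi-Lipschitz and preserve $\Omega$. So their vorticities are supported in a fixed compact subset of $\Omega_\e=\{d>c\e\}$, with $c>0$ independent of $\e$.

Let $\chi_\e$ be a cut-off at scale $\e$, equal to one on $\Omega_\e$ and to zero where $d<c\e/2$. Put $|f|_m=\sum_{i\le m}\e^i\|\nabla^if\|_{L^2}$. Interior elliptic estimates give the first inequality below. The energy estimate for (\ref{4.1}), the Gagliardo--Nirenberg inequality and the uniform bounds on $\|\nabla\bar v\|_{L^\infty}$ and $\|\xi\|_{L^\infty}$ give the second:
\[
|\chi_\e\nabla\bar v|_m\le C_m(1+|\curl\bar z|_m),\qquad
\frac d{dt}|\xi|_m\le C_m\big(|\xi|_m+|\chi_\e\nabla\bar v|_m\big).
\]
Hence $|\xi|_m\le C_m'$ for all iterates, and so for the solution. We take $f=f(0)-\int_0^t\xi\times v$. Smoothness in time then follows from (\ref{2.2}) by induction.

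Let $\|\cdot\|_*$ be the norm of the algebra $L^\infty\cap H^1(\Omega_\e)$. We claim that, for all $j$ and $m$,
\[
\|\nabla^m\p_t^j\xi\|_*\lesssim\e^{-m-j},\qquad \|\p_t^jz\|_{L^2}+|\p_t^j\theta|\lesssim\e^{-j}.
\]
For $j=0$, interpolate between $\|\xi\|_{H^{s-1}}\le C$ and the bound on $|\xi|_{m'}$, with $m'$ large.

Suppose the claim holds up to order $j$. Lemma \ref{divcurl} gives $\|\p_t^jz\|_{H^2}\lesssim\e^{-j}$, and hence $\|\p_t^jv\|_{H^2(\Omega)}+|\p_t^j\dot q|\lesssim\e^{-j}$. Differentiate (\ref{2.1}) $j$ times in $t$, and use interior estimates on balls of radius comparable to $\e$. This gives $\|\nabla^m\p_t^jv\|_*\lesssim\e^{-m-j}$. Then (\ref{2.2}) and $\p_t\xi=-\curl(\xi\times v)$ give the claim at order $j+1$.
\end{proof}

It follows that $P_j$ is defined on $\mathcal U\times\mathcal D$ for every $j$, by the recursion of Section 5, and equals $\p_t^j\dot q_i$ along the solutions. At $q=0$ it is a homogeneous polynomial of degree $j+1$ on $\mathcal D$. We now define $\varphi_j$ by
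\[
d_zP_j[\P f]=\int_\Omega f\cdot\varphi_j,\qquad f\in C_c^\infty(\Omega).
\]
The computation leading to (\ref{5.1}) now involves only compactly supported integrands. It shows by induction that $\varphi_j$ is smooth and divergence free in $\Omega$, and that (\ref{5.1}) holds.

Call a field \emph{simple} if it belongs to $X_0\cap C^\infty(\Omega)$ and has constant curl near $\p\Omega$. Recall that $g=I$ and that $\lambda$ is rigid near $\p\Omega$. By (\ref{2.1}), the fields $v$, $\p_\theta v$, $S(\xi\times\varphi_j)$ and all their time derivatives are therefore simple. Iterating (\ref{5.1}), we find
\begin{equation}\label{8.1}
\varphi_k=\ad_v^k\varphi_0+\sum\ad_{w_1}\cdots\ad_{w_j}w_0,
\end{equation}
where the sum is finite, each of its terms has $j<k$, and all the $w_l$ are simple.

Let $\varrho$ be a radial mollifier supported in the unit ball. For $y\in\Omega$ put $\langle f\rangle(y)=(\varrho_\e*f)(y)$, where $\e$ is the largest power of $2$ not exceeding $d(y)/4$. This averaging fixes harmonic functions, and it is bounded on $L^2$ with weights that are powers of $d$. Plancherel's theorem, summed over dyadic $\e$, gives
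\begin{equation}\label{8.2}
\big\|d^{\,|\gamma|-a}\langle\p^\gamma f\rangle\big\|_{L^2(\Omega\cap\{d<1\})}\le C\|f\|_{H^a(\R^3)},\qquad a\in\R,\quad|\gamma|>a.
\end{equation}

For a harmonic function $f$ in $\Omega$ near a point of $\p\Omega$, and an integer $N>a>0$, we shall use the local equivalence
\begin{equation}\label{8.3}
f\in H^a\quad\Longleftrightarrow\quad d^{\,N-a}\nabla^Nf\in L^2.
\end{equation}
One direction is (\ref{8.2}). For the other, Hardy's inequality lowers $N$ to $\lceil a\rceil$, and that case is \cite[Theorems 4.1 and 4.2]{JK}.

Put $\sigma_*=\kappa-s-1$ if $\kappa$ is an integer. Otherwise let $\sigma_*$ be any number in $(s,\kappa-s-1)$.

\begin{lem}\label{baire}
Under the hypothesis of Theorem \ref{T2}(2), for $q=0$, every datum in $\mathcal D$ and every multi-index $\gamma$,
\begin{equation}\label{8.4}
d^{\,k+|\gamma|-\sigma_*}\langle\p^\gamma\curl\varphi_k\rangle\in L^2(\Omega\cap\{d<1\}).
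\end{equation}
\end{lem}

\begin{proof}
Consider the closed unit ball of the completion of $\mathcal D$. Let $\mathcal Y_n$ be the set of its elements with $\|\dot q\|_{C^\kappa([0,T/n])}\le n$, the norm of $W^{k,\infty}$ being used if $\kappa=k$. These sets are closed by continuous dependence, and they cover the ball by hypothesis. By Baire's theorem, some $\mathcal Y_n$ contains a ball with center $Z_*\in\mathcal D$.

If $\kappa=k$, the polynomial $P_k$ is bounded on a ball of $\mathcal D$. By polarization, it comes from a bounded multilinear form. Differentiate it at any point of $\mathcal D$ in the direction $\curl\psi=\P\curl\psi$, with $\psi\in C_c^\infty(\Omega)$. We obtain
\[
|(\psi,\curl\varphi_k)|\le C\|\psi\|_{H^{s+1}(\R^3)}.
\]
By the Hahn--Banach theorem, $\curl\varphi_k$ is the restriction of an element of $H^{-s-1}(\R^3)$. So (\ref{8.2}) gives (\ref{8.4}).

If $\kappa<k$, fix $Z\in\mathcal D$. Let $a$ have $L^2$ norm one and be supported in the layer $\{4\e\le d\le8\e\}$ of $\Omega$. Put $\psi=\e^{s+1+|\gamma|}\p^\gamma\varrho_\e*a$, so that $\|\psi\|_{H^m}\le C_m\e^{s+1-m}$ for all real $m\ge0$. For $(t_1,t_2)$ in a small square independent of $\e$ and $a$, the datum
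\[
Z_*+t_1(Z-Z_*)+t_2(0,\curl\psi)
\]
belongs to $\mathcal Y_n$. For small $\e$, Lemma \ref{interior} applies to it uniformly. Interpolating between $C^\kappa$ and $C^j$, with $j$ large, gives $|P_k|\lesssim\e^{\kappa-k}$ at these data.

As $P_k$ is a polynomial of degree $k+1$ in $(t_1,t_2)$, the same bound holds for its $t_2$-derivative at $(1,0)$. This derivative is $(\psi,\curl\varphi_k)$, with $\varphi_k$ evaluated at $Z$. Taking the supremum over $a$, we get
\[
\|\varrho_\e*\p^\gamma\curl\varphi_k\|_{L^2(\Omega\cap\{4\e\le d\le8\e\})}\lesssim\e^{\kappa-s-1-k-|\gamma|}.
\]
Summation over dyadic $\e$ gives (\ref{8.4}).
\end{proof}

We shall read (\ref{8.4}) as part of an elliptic system. Fix $y_0\in\p\Omega$. At $q=0$, let $v_\alpha=\p_{\pi_\alpha}v$ for $1\le\alpha\le6$. Let $v_7,v_8$ be the images under $\P$ of a basis of the space $\mathcal R_0$ in Lemma \ref{runge}. These two fields belong to $H^s$, so their values at $y_0$ span the tangent plane.

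Let $\mathcal V_0$ be the span of $v_1,\dots,v_6$, and let $\mathcal V$ be the span of all eight fields. Each $v\in\mathcal V$ is the relative velocity of a datum in $\mathcal D$. Near the boundary,
\[
Dv\,\tau=A\tau-R\times\tau\qquad(\tau\in\R^3),
\]
where $A$ is symmetric and trace free and $R$ is the angular velocity of the datum. On $\mathcal V_0$ the vector $R$ takes all values, because $\p_\pi^2\sH$ is positive definite. For $v_7$ and $v_8$ it vanishes.

The boundary is $C^2$. Differentiating $v\cdot\n=0$ along it gives
\begin{equation}\label{8.5}
(A\n)_{\rm tan}+\mathcal Wv=\n\times R,
\end{equation}
where $\mathcal W\tau=\p_\tau\n$ is the shape operator. We write $A',R'$ for the quantities attached to a second field $v'$.

For simple $v$ and any $\varphi$, we have near $\p\Omega$
\[
\curl[v,\varphi]=v\cdot\nabla\curl\varphi+\nabla v*\nabla\varphi,
\]
where $*$ denotes a bilinear expression with constant coefficients. For $v,v'\in\mathcal V$, with $e_l$ the standard basis, a direct computation gives more precisely
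\[
\curl[v,v']=\sum_l\big(\nabla v^l\times\p_lv'-\nabla v'^l\times\p_lv\big)=2\sum_lAe_l\times A'e_l+\text{const}.
\]
By induction,
\begin{equation}\label{8.6}
\curl\ad_v^kv'=2(v\cdot\nabla)^{k-1}\sum_lAe_l\times A'e_l+\sum_{j=1}^{k-1}(v\cdot\nabla)^{k-1-j}\big(\nabla v*\nabla\ad_v^{j-1}[v,v']\big).
\end{equation}
This expression is of order $k$. Its terms of order $k$ have coefficients depending only on the fields and their first derivatives.

Consider the following system of expressions in $\mathbf v=(v_1,\dots,v_8)$:
\begin{equation}\label{8.7}
\di v_\alpha,\qquad\curl v_\alpha,\qquad[v_\alpha,v_\beta],\qquad\curl\ad_v^kv'\quad(v\in\mathcal V,\ v'\in\mathcal V_0).
\end{equation}
The last family is polynomial in the coefficients of $v$ and $v'$, so finitely many of its members span it. To form the principal symbol, keep the terms of highest order in each expression, freeze their coefficients at $y_0$, and replace $\p^\gamma v_\alpha$ by $\zeta^\gamma\hat v_\alpha$.

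\begin{lem}\label{symbol}
The principal symbol of (\ref{8.7}) is injective for every $\zeta\in\mathbb C^3\setminus\{0\}$.
\end{lem}

\begin{proof}
All fields are evaluated at $y_0$, and the dot product is complex bilinear. Let $(\hat v_\alpha)\ne0$ be in the kernel. The first two families give $\zeta\cdot\zeta=0$ and $\hat v_\alpha=\mu_\alpha\zeta$. The third gives $(v_\alpha\cdot\zeta)\mu_\beta=(v_\beta\cdot\zeta)\mu_\alpha$.

A nonzero null vector is not a multiple of $\n$, so $v_\alpha\cdot\zeta\ne0$ for some $\alpha$. Hence $\mu_\alpha=\mu\,(v_\alpha\cdot\zeta)$ for all $\alpha$, with $\mu\ne0$.

In the sum over $j$ in (\ref{8.6}), derivatives of order $k$ occur only through $\nabla^{k-1}[v,v']$. Their contribution to the symbol therefore vanishes. The first term of (\ref{8.6}) gives
\[
(v\cdot\zeta)^{k-1}\big((v\cdot\zeta)\,\zeta\times A'\zeta-(v'\cdot\zeta)\,\zeta\times A\zeta\big)=0.
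\]
The first factor is a nonzero polynomial on $\mathcal V$. Thus
\begin{equation}\label{8.8}
(v\cdot\zeta)\,\zeta\times A'\zeta=(v'\cdot\zeta)\,\zeta\times A\zeta\qquad(v\in\mathcal V,\ v'\in\mathcal V_0).
\end{equation}

The real and imaginary parts of $\zeta$ span a plane $\Pi$. A real symmetric trace-free matrix $A$ satisfies $\zeta\times A\zeta=0$ exactly when it is a multiple of the matrix $A_\Pi$ that equals $1$ on $\Pi$ and $-2$ on $\Pi^\perp$.

Using $v_7$ and $v_8$, we can find $v\in\mathcal V$ with $v(y_0)=0$ and with any prescribed $R$. For these fields (\ref{8.5}) reads $(A\n)_{\rm tan}=\n\times R$. So their matrices $A$ span at least two dimensions, and one of them has $\zeta\times A\zeta\ne0$. With this choice, (\ref{8.8}) shows that $v'(y_0)\in\Pi^\perp$ for every $v'\in\mathcal V_0$. Choosing next $v$ with $v\cdot\zeta\ne0$, we see that $A'\in\R A_\Pi$ for every $v'\in\mathcal V_0$.

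There are now two cases. If $v'(y_0)=0$ for all $v'\in\mathcal V_0$, then (\ref{8.5}) puts every $\n\times R'$ in $\R(A_\Pi\n)_{\rm tan}$. Otherwise $\Pi^\perp$ is tangent to $\p\Omega$, so $\n\in\Pi$ and $(A'\n)_{\rm tan}=0$. Then (\ref{8.5}) puts every $\n\times R'$ in $\mathcal W\Pi^\perp$. In both cases these vectors lie on one line. This is impossible, since $R'$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Suppose that $\p\Omega$ is of class $H^{\sigma+1/2}$ for some $\sigma$ with $s\le\sigma<\sigma_*$. We show that $\sigma$ may be replaced by $\sigma+\delta'$, where $\delta'=\min(\delta,\sigma_*-\sigma)$. Starting from $\sigma=s$, finitely many steps then reach $\sigma_*$, which proves the theorem. All the estimates below are local near $y_0$.

\emph{Step 1. Reduction to the derivatives of order $N$.} We use the argument of Aronszajn and Smith, see \cite{Sm}. By Lemma \ref{symbol}, the maximal minors of the symbol have no common zero in $\mathbb C^3\setminus\{0\}$. They are homogeneous. By the Nullstellensatz and Cramer's rule, for all large $N$ every $\zeta^\gamma\hat v_\alpha$ with $|\gamma|=N$ is a combination of the rows of the symbol with homogeneous polynomial coefficients. Fix such an $N\ge(k+2)\sigma+1$.

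For an expression $G$ in (\ref{8.7}) of order $m_G\in\{1,k\}$, and for $|\gamma|=N-m_G$, let $G_\gamma$ be the part of $\p^\gamma G$ that contains derivatives of order $N$. It is linear in $\nabla^N\mathbf v$, with $C^\delta$ coefficients. By the choice of $N$, the linear map $\nabla^N\mathbf v\mapsto(G_\gamma)$ is injective at $y_0$. By continuity,
\begin{equation}\label{8.9}
|\nabla^N\mathbf v|\le C\sum_{G,\gamma}|G_\gamma|\qquad\text{near }y_0.
\end{equation}
Call a function \emph{good} if its product with $d^{\,N-\sigma-\delta'}$ is in $L^2$. We shall prove that each $G_\gamma$ is good.

\emph{Step 2. Lower order terms.} A simple field $w$ is harmonic near $\p\Omega$, and is in $H^\sigma$ there by Lemma \ref{divcurl}. Hence $w$ and $\nabla w$ are $C^\delta$, and
\[
|\nabla^iw|\le Cd^{\,1+\delta-i}\quad(i\ge2),\qquad d^{\,i-\sigma}\nabla^iw\in L^2\quad(i>\sigma).
\]
To a product $\prod_l\nabla^{i_l}w_l$ of at most $k+1$ such factors, assign the weight $W=\sum_l(i_l-1)_+$. The product is good in each of the following cases:
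\begin{itemize}
\item[(a)] $W\le N-2$;
\item[(b)] $W=N-1$, and at least two factors have order at least two.
\end{itemize}
Indeed, if all $i_l\le\sigma$, the product is $O(d^{-(k+1)\sigma})$, which is good by the choice of $N$. Otherwise, use the $L^2$ bound for the factor of highest order and the pointwise bounds for the others. This puts the product in $d^{\,\sigma-1-W}L^2$, with an extra factor $d^{\,\delta}$ in case (b).

Near $\p\Omega$, the curl of an iterated bracket of $j+1\ge2$ simple fields is a sum of products of total order $j+1$, each with at least two differentiated factors. This follows by induction from the formula for $\curl[v,\varphi]$. Therefore $\p^\gamma G-G_\gamma$ is a sum of products of types (a) and (b), for every $G$ in (\ref{8.7}). For $|\gamma|=N-k$, applying $\p^\gamma\curl$ to the sum in (\ref{8.1}) gives only products of type (a).

\emph{Step 3. The principal terms.} We first check that $\langle\p^\gamma G\rangle$ is good for every $G$. For the first two families it vanishes. The bracket $[v_\alpha,v_\beta]$ is divergence free and tangent, and its curl is in $H^{\sigma-1}$. So it is in $H^\sigma$ by Lemma \ref{divcurl}, and (\ref{8.2}) applies. For the last family we use (\ref{8.4}), (\ref{8.1}) and Step 2, noting that the fields $\varphi_0$ span $\mathcal V_0$.

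By Step 2 again, $\langle G_\gamma\rangle$ is good. Since $\nabla^N\mathbf v$ is harmonic and the coefficients of $G_\gamma$ are $C^\delta$,
\[
|\langle G_\gamma\rangle-G_\gamma|\le Cd^{\,\delta}\langle|\nabla^N\mathbf v|\rangle,
\]
where we take $\varrho\ge0$. The right side is good by (\ref{8.3}) with $a=\sigma$. So $G_\gamma$ is good.

It follows from (\ref{8.9}) and (\ref{8.3}) that $\mathbf v\in H^{\sigma+\delta'}$ near $y_0$. Lemma \ref{tangent}, applied to $v_7$ and $v_8$, shows that $\p\Omega$ is of class $H^{\sigma+\delta'+1/2}$ near $y_0$. Since $y_0$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
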